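# John's theorem for arbitrary pairs of log-concave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov and Naszódi found John-type conditions for the largest position of one log-concave function below another, and for the dual Löwner problem. Each of their two theorems has three hypotheses: a support is bounded, the contact set is star-like, and the set of contact pairs is bounded. We remove all three and prove one theorem that covers both problems for every pair. For unbounded supports the decomposition of the identity needs new terms, which we call tail contacts, and we show that they cannot be avoided. As applications we answer two questions of Ivanov. We prove John–Löwner duality for Gaussians, and we prove a John inclusion for every model function of bounded support. For the indicator of the ball, this inclusion is optimal at every point.

## 1. The problem and previous results

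We write $B$ for the Euclidean unit ball of $\mathbb R^d$, $h_L$ for the support function of $L$, and $u\otimes v$ for the map $x\mapsto\langle v,x\rangle u$. The trace and determinant of an affine map are those of its linear part.

A nonnegative function is *proper* if it is upper semicontinuous and has finite positive integral. We put $\operatorname{supp}f=\{f>0\}$. The polar of $f=e^{-\varphi}$ is $f^\circ=e^{-\varphi^*}$, where $\varphi^*$ is the Legendre transform. A *position* of $f$ is a function $\alpha f\circ T$, with $\alpha>0$ and $T$ an invertible affine map.

**Standing assumptions.** We fix $s>0$, a proper log-concave function $f=e^{-\varphi}$, and an upper semicontinuous function $g=e^{-\psi}\not\equiv0$ with $g\le f$. The function $g$ need not be log-concave. We use the standard facts that $\varphi=\varphi^{**}$ and that, for some $\kappa,C>0$,
$$\psi(x)\ge\varphi(x)\ge\kappa|x|-C.\tag{1}$$

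For an affine map $T$, possibly singular, and $t\in\mathbb R$, call $(T,t)$ *feasible* if
$$\varphi(Tx)+t\le\psi(x)\quad\text{for all }x.$$
Put $J(T,t)=st+\log|\det T|$. For invertible $T$, feasibility has two readings:

- The position $e^tg\circ T^{-1}$ lies below $f$. Its $s$-th power has integral $e^{J}\int g^s$.
- The position $e^{-t}f\circ T$ lies above $g$. Its $s$-th power has integral $e^{-J}\int f^s$.

So the John $s$-problem (find the largest position of $g$ below $f$) and the Löwner $s$-problem (find the smallest position of $f$ above $g$) both ask to maximize $J$. We call the pair $(g,f)$ *(locally) optimal* if $(\mathrm{id},0)$ is a (local) maximizer of $J$ on the feasible set.

**Optimality conditions.** Gordon, Litvak, Meyer and Pajor [GLMP] proved the general form of John's theorem [J] for pairs of convex bodies. The functional John problem was introduced for $g=\chi_B$ in [AGJV]. A contact characterization for $g=\hbar:=(1-|x|^2)_+^{1/2}$ was proved in [IN1]; see [Ba] for constructive decompositions. Löwner functions were studied in [LSW, IT].

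The most general conditions I know are those of Ivanov and Naszódi [IN2, Theorems 4.1 and 5.1]. For the John problem they assume that

1. $\operatorname{supp}g$ is bounded;
2. the contact set is star-like with respect to $f$;
3. the reduced set of contact pairs is bounded.

For the Löwner problem they assume the same of the pair $f^\circ\le g^\circ$. Under these hypotheses, a decomposition of the identity is necessary for local optimality and sufficient for optimality among positive definite positions.

Hypothesis 1 excludes Gaussians. Hypothesis 3 can fail at "flat zeros", such as those of $e^{-1/(1-|x|)}$ on the unit sphere [IN2, §8.1]. The John-type theorem of [HR] allows unbounded supports, but it concerns a different problem, maximal intersection position.

**Inclusions.** Let $s=1$. Ivanov [I, Theorem 5.1] proved that if $(\hbar,f)$ is optimal, then $f^\circ\ge e^{-(d+1)}\chi_{B/(d+1)}$. He deduced that every proper log-concave function has a position $\tilde f$ with
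$$\chi_B(y)\le\tilde f(y)\le\sqrt{d+1}\;e^{\,d+1-|y|/(d+2)}.\tag{2}$$
In [I, §7, questions 2 and 3] he asks:

- Is there a John inclusion for $\hbar^\sigma$ with $0<\sigma<1$, and for $\chi_B$?
- Does John–Löwner duality hold for Gaussians?

## 2. Results

### The general theorem

A **contact** is a pair $(u,p)$ with $\psi(u)=\varphi(u)<\infty$ and $p\in\partial\varphi(u)$.

Let $\mathcal V$ be the linear span of the affine maps $T$ such that $g\le C_T\,f\circ T$ for some constant $C_T$. It contains the map of every feasible pair, in particular $\mathrm{id}$. It also contains all constant maps, because $g$ is bounded and $\operatorname{supp}f$ has interior points.

Put $K_r=\{\psi\le r\}$ and $L_r=\{\varphi\le r\}$, so that $K_r\subset L_r$. A **tail contact** is a linear functional on $\mathcal V$ of the form
$$\tau(T)=\lim_{n\to\infty}\langle Tx_n,v_n\rangle,$$
where $v_n\in\mathbb R^d$ and
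$$r_n\to\infty,\qquad x_n\in K_{r_n},\qquad h_{L_{r_n}}(v_n)-\langle x_n,v_n\rangle\to0.$$
It records asymptotic touching of the level sets of $g$ and $f$ as their height tends to zero.

**Theorem 1.** *Under the standing assumptions alone, the following are equivalent.*

*(i) Every feasible $(T,t)$ satisfies $\operatorname{tr}T+st\le d$.*

*(ii) There are contacts $(u_i,p_i)$ with weights $c_i>0$, and tail contacts $\tau_j$, at most $d^2+d+1$ of the two kinds together, such that*
$$\sum_ic_i=s,\qquad \sum_ic_i\langle Tu_i,p_i\rangle+\sum_j\tau_j(T)=\operatorname{tr}T\quad\text{for all }T\in\mathcal V.\tag{3}$$

*Every locally optimal pair satisfies these conditions. Conversely, they imply $J(T,t)\le0$ for every feasible $(T,t)$ whose linear part has only positive real eigenvalues. If $f$ or $g$ is radial, they are equivalent to global optimality.*

For non-radial pairs, the theorem characterizes first-order optimality (i), not global optimality.

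### Explicit forms

For sets $S\subset S'$, a *boundary contact* is a pair $(w,v)$ with $w\in\overline S$ and $\langle z-w,v\rangle\le0$ for all $z\in S'$.

**Theorem 2.** *In each case below, $\mathcal V$ is the space of all affine maps. Conditions (i) and (ii) hold if and only if there are contacts $(u_i,p_i)$, weights $c_i>0$ with $\sum c_i=s$, and the further data described, with at most $d^2+d+1$ terms in all.*

*(a) If $\operatorname{supp}g$ is bounded: boundary contacts $(w_j,v_j)$ of $\operatorname{supp}g\subset\operatorname{supp}f$ with*
$$\sum c_i\,u_i\otimes p_i+\sum w_j\otimes v_j=I,\qquad\sum c_ip_i+\sum v_j=0.\tag{4}$$

*(b) If $\operatorname{supp}f^\circ$ is bounded: boundary contacts $(q_j,w_j)$ of $\operatorname{supp}f^\circ\subset\operatorname{supp}g^\circ$ with*
$$\sum c_i\,u_i\otimes p_i+\sum w_j\otimes q_j=I,\qquad\sum c_ip_i=0.\tag{5}$$

*(c) If one of $f,g$ is radial, log-concave and everywhere positive: contact directions $\theta_j$ and weights $b_j>0$ with*
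$$\sum c_i\,u_i\otimes p_i+\sum b_j\,\theta_j\otimes\theta_j=I,\qquad\sum c_ip_i=0.\tag{6}$$
*Here $\rho(r)B$ denotes the level set ($K_r$ or $L_r$) of the radial function. A unit vector $\theta$ is a contact direction if there are $r_n\to\infty$, $x_n\in K_{r_n}$ and $z_n\notin L_{r_n}$ such that both $x_n/\rho(r_n)$ and $z_n/\rho(r_n)$ tend to $\theta$.*

Parts (a) and (b) are the two main theorems of [IN2] without hypotheses 2 and 3. In their notation, a contact $(u,p)$ of weight $c$ is the point $(u,f(u))$ with normal $(p,1/f(u))/(1+\langle p,u\rangle)$ and weight $c(1+\langle p,u\rangle)$. Boundary contacts are their horizontal normals.

One detail differs. The arXiv version of [IN2] requires $f(w)=g(w)$ at boundary contacts too. This requirement has to be dropped, as it is in [I, §2]. For example, the pair $(\hbar,\chi_B)$ is optimal, but on $B$ the two functions agree only at $0$.

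Neither of the new ingredients of Theorem 1 can be dispensed with.

**Proposition 3.** *(a) For every proper log-concave $g$ with unbounded support, there is a proper log-concave $f\ge g$ such that $(g,f)$ is optimal but no decomposition (4) exists.*

*(b) There is an optimal pair of proper log-concave functions on $\mathbb R^2$ for which (ii) fails if $\mathcal V$ is replaced throughout by the space of all affine maps.*

Thus, for proper log-concave $g$, condition (4) is necessary for all $f$ exactly when $g$ has bounded support.

### Gaussians

Let $\gamma(x)=e^{-|x|^2/2}$. Say that a convex function $\Phi\le|x|^2/2$ *satisfies (G)* if there are

- points $u_i$ with $\Phi(u_i)=|u_i|^2/2$,
- unit vectors $\theta_j$ with $\limsup_{R\to\infty}\Phi(R\theta_j)/R^2=1/2$,

and positive weights such that
$$\sum c_i\,u_i\otimes u_i+\sum b_j\,\theta_j\otimes\theta_j=I,\qquad\sum c_iu_i=0,\qquad\sum c_i=s.$$

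**Theorem 4.** *Let $f=e^{-\varphi}\ge\gamma$ and $g=e^{-\psi}\le\gamma$ be proper and log-concave. Then $(\gamma,f)$ is optimal if and only if $\varphi$ satisfies (G), and $(g,\gamma)$ is optimal if and only if $\psi^*$ satisfies (G).*

*In particular, $\gamma$ is a largest Gaussian below $f$ if and only if it is a smallest Gaussian above $f^\circ$.*

This answers Ivanov's question 3.

### Inclusions

The $s$-problem for $(g,f)$ is the $1$-problem for $(g^s,f^s)$, so we take $s=1$. Write $\|x\|_M=\inf\{\lambda\ge0:x\in\lambda M\}\in[0,\infty]$.

**Theorem 5.** *Let $s=1$, let $g$ be proper and log-concave, and let $(g,f)$ be locally optimal.*

*(a) If $K=\overline{\operatorname{supp}g}$ is bounded, there are $m\in K$ and $z\in\mathbb R^d$ such that*
$$f(y)\le e^d\,g(m)\,e^{-\|z-y\|_{K-m}}\quad\text{for all }y.$$

*(b) If $g$ is radial and $g\le\chi_B$, then*
$$f(y)\le E_d(y):=\begin{cases}e^d,&|y|\le d,\\ e^{-(|y|-d)/2},&|y|>d.\end{cases}$$
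*For every $d$ and every $y\in\mathbb R^d$ there is an optimal pair $(\chi_B,f)$ with $f(y)=E_d(y)$.*

*(c) If $Q=\overline{\operatorname{supp}f^\circ}$ is bounded, there are $m\in\mathbb R^d$ and $\zeta\in dQ$ such that*
$$g(m+x)\ge e^{-d-\langle\zeta,x\rangle}\,\|f\|_\infty\quad\text{for all }x\in-Q^\circ.$$

For indicators of bodies $K\subset L$, part (a) says that $L$ lies in a translate of $-dK$, as in [GLMP]. The height bound $e^d$ by itself is known [AGJV, I].

Part (b) gives $f^\circ(p)\ge e^{-d(1+|p|)}$ for $|p|\le1/2$. This strengthens Ivanov's inclusion and extends it to $\chi_B$ and all $\hbar^\sigma$, answering his question 2.

A largest position of $\chi_B$ below $f$ always exists [AGJV]. Hence (2) improves to $\chi_B\le\tilde f\le E_d$. The new bound is smaller at every point, and its rate of decay is $1/2$ instead of $1/(d+2)$.

Ivanov [I, §6] showed that a Löwner inclusion with polarity about the origin fails. Part (c) gives one after a translation. For $f=e^{-|x|}$ it yields $e^{-2d}\chi_{m+B}\le g\le e^{-|x|}$.

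## 3. Proof of Theorem 1

The proof applies John's multiplier argument [J] to a normalized family of linear constraints, as is customary in semi-infinite optimization [GL]. Lemma 6 rules out degenerate multipliers. Lemma 8 identifies all limits of the constraints.

Let $X=\mathcal V\times\mathbb R$, and let $\mathcal F\subset X$ be the feasible set. It is convex because $\varphi$ is convex.

**Lemma 6.** *$\mathcal F$ has nonempty interior in $X$.*

*Proof.* Suppose a linear functional $\ell(T)+\mu t$ is constant on $\mathcal F$. Decreasing $t$ preserves feasibility, so $\mu=0$.

By (1), every constant map with value in $\operatorname{dom}\varphi$ is feasible for some $t$. Since $\operatorname{dom}\varphi$ has interior points, $\ell$ vanishes on constant maps. Its constant value on $\mathcal F$ is therefore $0$. The feasible maps span $\mathcal V$, so $\ell=0$.

Thus the convex set $\mathcal F$ lies in no affine hyperplane. ∎

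**Lemma 7.** *Let $(T,t)$ be feasible. Then $\langle Tu-u,p\rangle\le-t$ for every contact $(u,p)$, and $\tau(T-\mathrm{id})\le0$ for every tail contact $\tau$.*

*Proof.* For a contact,
$$\langle Tu-u,p\rangle\le\varphi(Tu)-\varphi(u)=\varphi(Tu)-\psi(u)\le-t.$$

For a tail contact, fix $x_0\in\operatorname{dom}\varphi$. For large $n$ put $\varepsilon_n=|t|/(r_n-\varphi(x_0))$, so that $\varepsilon_n\to0$. Feasibility and convexity give
$$Tx_n-x_0\in L_{r_n+|t|}-x_0\subset(1+\varepsilon_n)(L_{r_n}-x_0).$$
Hence
$$\langle Tx_n-x_0,v_n\rangle\le(1+\varepsilon_n)\big(\langle x_n-x_0,v_n\rangle+o(1)\big).$$
In the limit, $\tau(T-x_0)\le\tau(\mathrm{id}-x_0)$. ∎

For $x\in\operatorname{dom}\psi$ and $p\in\operatorname{dom}\varphi^*$, define $\ell_{x,p}\in X^*$ and $D(x,p)$ by
$$\ell_{x,p}(T,t)=\langle Tx,p\rangle+t,\qquad D(x,p)=\psi(x)+\varphi^*(p)-\langle x,p\rangle.$$
By $\psi\ge\varphi$ and the Fenchel–Young inequality, $D\ge0$, with equality exactly at contacts. Since $\varphi=\varphi^{**}$, for $\xi\in X$ we have
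$$(\mathrm{id},0)+\xi\in\mathcal F\iff\ell_{x,p}(\xi)\le D(x,p)\ \text{ for all }x,p.\tag{7}$$

**Lemma 8.** *Suppose that $\lambda_n>0$, $\lambda_nD(x_n,p_n)\to0$, and $\lambda_n\ell_{x_n,p_n}\to\ell$ in $X^*$. Then either $\ell=c\,\ell_{u,p}$ with $c>0$ and $(u,p)$ a contact, or $\ell(T,t)=\tau(T)$ for a tail contact $\tau$.*

*Proof.* Put $v_n=\lambda_np_n$. Evaluate the functionals at $(0,1)$, at constant maps, and at $(\mathrm{id},0)$. This shows that $\lambda_n$, $v_n$ and $\langle x_n,v_n\rangle$ converge. Let $c=\lim\lambda_n$.

*Case $c>0$.* Then $p_n$ converges to some $p$, the numbers $\langle x_n,p_n\rangle$ are bounded, and $D(x_n,p_n)\to0$. The numbers $\varphi^*(p_n)$ are bounded below, since $\varphi^*$ has an affine minorant. So $\psi(x_n)$ is bounded above, and by (1) a subsequence of $x_n$ converges to some $u$. Lower semicontinuity gives $D(u,p)=0$, and $\ell=c\,\ell_{u,p}$.

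*Case $c=0$.* Put $r_n=\psi(x_n)+\lambda_n^{-1/2}$. Then $x_n\in K_{r_n}$, and $r_n\to\infty$ by (1). The Fenchel–Young inequality gives $h_{L_r}(p)\le r+\varphi^*(p)$. Therefore
$$0\le h_{L_{r_n}}(v_n)-\langle x_n,v_n\rangle\le\lambda_nD(x_n,p_n)+\lambda_n^{1/2}\to0.$$
So $\ell(T,t)=\lim\langle Tx_n,v_n\rangle$ is a tail contact. ∎

**(ii) implies (i).** Apply (3) to $T-\mathrm{id}$. Lemma 7 gives $\operatorname{tr}T-d\le-st$.

**(i) implies (ii).** Fix a Euclidean norm on $X^*\times\mathbb R$. Let $\Sigma$ be the closure of the set of unit vectors
$$\frac{(\ell_{x,p},D(x,p))}{\|(\ell_{x,p},D(x,p))\|},$$
and let $\Sigma_0=\{\ell:(\ell,0)\in\Sigma\}$. Both sets are compact.

By Lemma 6, choose an interior point $\xi_0$ of $\mathcal F-(\mathrm{id},0)$. Each $\ell\in\Sigma_0$ is nonzero and, by (7), nonpositive on $\mathcal F-(\mathrm{id},0)$. Hence $\ell(\xi_0)<0$. The compact set $\operatorname{conv}\Sigma_0$ therefore misses $0$, so the convex cone $\mathcal C$ generated by $\Sigma_0$ is closed. If $\Sigma_0$ is empty, put $\mathcal C=\{0\}$.

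Let $\Lambda(T,t)=\operatorname{tr}T+st$, and suppose that $\Lambda\notin\mathcal C$. By separation there is $\xi\in X$ with $\Lambda(\xi)>0$ and $\ell(\xi)\le0$ on $\Sigma_0$. After adding a small positive multiple of $\xi_0$, we have $\Lambda(\xi)>0$ and $\ell(\xi)<0$ on $\Sigma_0$.

On the compact set $\{(\ell,\delta)\in\Sigma:\ell(\xi)\ge0\}$ the coordinate $\delta$ is then positive, hence bounded away from zero. On the rest of $\Sigma$ we have $\ell(\xi)<0\le\delta$. So for small $\varepsilon>0$, the inequality $\ell(\varepsilon\xi)\le\delta$ holds on all of $\Sigma$.

By (7), $(\mathrm{id},0)+\varepsilon\xi$ is feasible. The value of $\Lambda$ there exceeds $d$, contradicting (i). Thus $\Lambda\in\mathcal C$.

By Carathéodory's theorem, $\Lambda$ is a positive combination of at most $\dim X\le d^2+d+1$ elements of $\Sigma_0$. Lemma 8 describes each of them, and positive multiples of tail contacts are tail contacts. This gives (3).

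**The remaining assertions.** Let $(T,t)$ be feasible. The segment from $(\mathrm{id},0)$ to $(T,t)$ is feasible, and the derivative of $J$ at its starting point is $\operatorname{tr}T-d+st$. So local optimality implies (i).

If the linear part of $T$ has positive eigenvalues, then $\log\det T\le\operatorname{tr}T-d$. In that case (i) gives $J(T,t)\le0$.

Finally, let $Tx=Ax+a$ be invertible. Write $A=PU=UP'$, with $U$ orthogonal and $P,P'$ positive definite. If $g$ is radial, replace $T$ by $x\mapsto Px+a$. If $f$ is radial, replace it by $x\mapsto P'x+U^{-1}a$. Feasibility and $J$ are preserved, so (i) gives $J\le0$. ∎

## 4. Proof of Theorem 2

We write $Tx=Ax+a$ and use $\langle Au,p\rangle=\operatorname{tr}(A\,(u\otimes p))$. In each case we identify $\mathcal V$ and the tail contacts. For a tail contact $\tau$ put
$$b=\tau(\mathrm{id})=\lim\langle x_n,v_n\rangle=\lim h_{L_{r_n}}(v_n).$$
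We pass to subsequences without comment.

**(a)** Let $x_0\in\operatorname{int}\operatorname{dom}\varphi$. For any $A$ and small $\varepsilon>0$, the function $\varphi(x_0+\varepsilon Ax)$ is bounded on $\operatorname{supp}g$. So $\mathcal V$ contains all affine maps.

For a tail contact we have $v_n\to v$ and $x_n\to w\in\overline{\operatorname{supp}g}$. Each $z\in\operatorname{supp}f$ lies in $L_{r_n}$ for large $n$, so $\langle z-w,v\rangle\le0$. Thus $\tau(T)=\langle Tw,v\rangle$ for a boundary contact $(w,v)$.

Conversely, every boundary contact arises in this way: take $x_n\to w$ in $\operatorname{supp}g$, $v_n=v$, and $r_n=\max(n,\psi(x_n))$. So (3) becomes (4).

**(b)** The set $Q=\overline{\operatorname{dom}\varphi^*}$ is compact and convex, and $0\in\operatorname{int}Q$ by (1). The function $\varphi$ is finite everywhere. After multiplying $f$ and $g$ by the same constant, we may assume $\varphi(0)=0$, and then $\varphi\le h_Q$. By (1), $\varphi(\varepsilon Ax)\le\psi(x)+C$ for small $\varepsilon$. So $\mathcal V$ contains all affine maps.

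Consider a tail contact. Since $rQ^\circ\subset L_r$, we have
$$\|r_nv_n\|_Q\le h_{L_{r_n}}(v_n)\to b.$$
By (1), $x_n/r_n$ is bounded. If $b=0$, it follows that $\tau=0$.

If $b>0$, then $r_nv_n\to bq$ and $bx_n/r_n\to w$, where $q\in Q$ and $\langle w,q\rangle=b$. Moreover $\tau(T)=\langle Aw,q\rangle$. For $y\in\operatorname{dom}\psi^*$ we have $\langle x_n,y\rangle\le r_n+\psi^*(y)$, and hence $\langle w,y\rangle\le b=\langle w,q\rangle$. So $(q,w)$ is a boundary contact of the supports of the polars, and (3) implies (5).

Conversely, assume (5) and let $(T,t)$ be feasible. For $p\in\operatorname{dom}\varphi^*$ and all $x$,
$$\langle Ax+a,p\rangle+t\le\psi(x)+\varphi^*(p).$$
Hence $A^{\mathsf T}p\in\operatorname{dom}\psi^*$. It follows that $A^{\mathsf T}q_j\in\overline{\operatorname{dom}\psi^*}$, so $\langle(A-I)w_j,q_j\rangle\le0$. Now (5) and Lemma 7 give
$$\operatorname{tr}A-d=\sum c_i\langle Tu_i-u_i,p_i\rangle+\sum\langle(A-I)w_j,q_j\rangle\le-st,$$
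which is (i).

**(c)** Orthogonal maps are feasible with $t=0$, and they span all matrices. So $\mathcal V$ contains all affine maps. We have $K_r\subset\rho(r)B\subset L_r$ and $\rho(r)\to\infty$. Write $\rho_n=\rho(r_n)$.

For a tail contact,
$$\langle x_n,v_n\rangle\le\rho_n|v_n|\le h_{L_{r_n}}(v_n),$$
so $\rho_n|v_n|\to b$. If $b=0$, then $\tau=0$.

If $b>0$, then $\rho_nv_n\to b\theta$ for a unit vector $\theta$. Since $|x_n|\le\rho_n$ and $\langle x_n,v_n\rangle\to b$, we get $x_n/\rho_n\to\theta$. Hence $\tau(T)=b\langle A\theta,\theta\rangle$. Put
$$\lambda_n=\frac{h_{L_{r_n}}(v_n)}{\langle\rho_n\theta,v_n\rangle}+\frac1n.$$
For large $n$ we then have
$$\lambda_n\rho_n\theta\notin L_{r_n},\qquad\lambda_n\to1.\tag{8}$$
So $\theta$ is a contact direction.

Conversely, let $\theta$ be a contact direction. Separate $z_n$ from $L_{r_n}$ by a vector $v_n$ with $|v_n|=1/\rho_n$. Then
$$1\le h_{L_{r_n}}(v_n)\le\langle z_n,v_n\rangle\le1+o(1).$$
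This forces $\rho_nv_n\to\theta$ and $\langle x_n,v_n\rangle\to1$. So $T\mapsto\langle A\theta,\theta\rangle$ is a tail contact, and (8) holds for this $\theta$. Thus (3) becomes (6). ∎

## 5. Proof of Proposition 3

**(a)** Normalize so that $\min\psi=0$, and put $\varphi=\max(\psi-1,0)$. Then $f$ is proper and log-concave, and $L_r=K_{r+1}$ for $r\ge0$.

Let $(T,t)$ be feasible. Evaluating at a minimizer of $\psi$ gives $t\le0$. Also $TK_r\subset K_{r+1-t}$. By convexity, this last set lies in a translate of $\frac{r+1-t}{r}K_r$. Comparing volumes and letting $r\to\infty$ gives $|\det T|\le1$. So the pair is optimal.

At a contact $(u,p)$ we have $\psi(u)=0$. For $z\in\operatorname{dom}\psi$, the function $\varphi$ vanishes on an initial piece of the segment $[u,z]$. Hence $\langle p,z-u\rangle\le0$.

Suppose (4) holds. All $p_i$ and $v_j$ are then outer normals of the unbounded closed convex set $\overline{\operatorname{supp}g}=\overline{\operatorname{supp}f}$. Let $\xi\ne0$ be a recession direction of this set. All the numbers $\langle p_i,\xi\rangle$ and $\langle v_j,\xi\rangle$ are nonpositive, so they vanish by the second equation in (4). Applying the first equation to $\xi$ gives $\xi=0$, a contradiction.

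**(b)** Let $\psi(x)=x_1^2$ for $|x_2|\le1$, and $\psi=\infty$ otherwise. Put
$$\varphi_0(x)=\sup_{\lambda\in\mathbb R}\big(2\lambda x_1-\lambda^2(2-x_2^2)\big),\qquad\varphi=\max(\varphi_0-1,0).$$
The function $\varphi_0$ is convex and lower semicontinuous. It equals $x_1^2/(2-x_2^2)$ for $|x_2|<\sqrt2$, so $\varphi_0\le\psi$. With $M_r=\operatorname{diag}(\sqrt r,1)$ we have, for $r>0$,
$$K_r=M_r[-1,1]^2,\qquad L_r=M_{r+1}(\sqrt2B).$$

A feasible $(T,t)$ has $t\le0$ and $TK_r\subset L_{r-t}$. A parallelogram in $\sqrt2B$ has area at most $4$. Hence $\sqrt r\,|\det T|\le\sqrt{r+1-t}$ for all $r>0$, and the pair is optimal.

At a contact $(u,p)$ we have $\psi(u)=0$. Then $\varphi$ vanishes near $u$, so $p=0$. Thus (3) at $T=\mathrm{id}$ requires a tail contact with $b=\tau(\mathrm{id})>0$.

For such a tail contact put $x_n'=M_{r_n+1}^{-1}x_n\in[-1,1]^2$ and $v_n'=M_{r_n+1}v_n$. Then $\sqrt2|v_n'|\to b$ and $\langle x_n',v_n'\rangle\to b$. By the equality case of the Cauchy–Schwarz inequality, along a subsequence $x_n'$ tends to a vertex $x'$ of the square and $v_n'\to bx'/2$.

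For $Tx=(0,x_1)$, the sequence $\langle Tx_n,v_n\rangle=\sqrt{r_n+1}\;x'_{n,1}v'_{n,2}$ is therefore unbounded. So the limit defining $\tau$ cannot exist for all affine maps. ∎

## 6. Proof of Theorem 4

We apply Theorems 1 and 2(c), with $\rho(r)=\sqrt{2r}$. If a convex function $\Phi\le|x|^2/2$ satisfies $\Phi(u)=|u|^2/2$, then $\partial\Phi(u)=\{u\}$.

**The pair $(\gamma,f)$.** The contacts are the pairs $(u,u)$ with $\varphi(u)=|u|^2/2$.

If $\theta$ is a contact direction, then (8) gives $\varphi(\lambda_n\rho_n\theta)>\rho_n^2/2$. So $\limsup\varphi(R\theta)/R^2=1/2$.

Conversely, suppose that $R_n\to\infty$ and $\varphi(R_n\theta)/R_n^2\to1/2$. Take $z_n=R_n\theta$, $r_n=\varphi(z_n)-1$ and $x_n=\rho(r_n)\theta$. These show that $\theta$ is a contact direction.

**The pair $(g,\gamma)$.** Put $\Phi=\psi^*\le|x|^2/2$. The contacts are the pairs $(u,u)$ with $\psi(u)=|u|^2/2$. This equality implies $\Phi(u)\ge|u|^2-\psi(u)=|u|^2/2$, so $\Phi(u)=|u|^2/2$. Conversely, $\Phi(u)=|u|^2/2$ implies $u\in\partial\Phi(u)$, and so $\psi(u)=\Phi^*(u)=|u|^2/2$.

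If $\theta$ is a contact direction, then
$$\Phi(\rho_n\theta)\ge\rho_n\langle\theta,x_n\rangle-r_n=(\tfrac12+o(1))\rho_n^2.$$

Conversely, suppose that $R_n\to\infty$ and $\Phi(R_n\theta)/R_n^2\to1/2$. Choose $x_n\in\partial\Phi(R_n\theta)$. Then
$$\tfrac12|x_n|^2\le\psi(x_n)=R_n\langle x_n,\theta\rangle-(\tfrac12+o(1))R_n^2.$$
Hence $|x_n-R_n\theta|=o(R_n)$, and $r_n:=\psi(x_n)=(\frac12+o(1))R_n^2$. With $z_n=(\rho(r_n)+1)\theta$, we see that $\theta$ is a contact direction.

In both cases (6) becomes (G). For the last assertion, note that $f^\circ\le\gamma$, that $f^\circ$ is proper by (1), and that $\varphi^{**}=\varphi$. ∎

## 7. Proof of Theorem 5

Parts (a) and (c) adapt the averaging argument used for convex bodies in [GLMP]. Part (b) uses a quadratic correction of the usual linear weights. We use the convention $0\cdot\infty=0$.

### Part (a)

List the terms of (4) as triples $(u_k,v_k,c_k)$. A contact $(u,p)$ of weight $c$ gives $(u,cp,c)$, and a boundary contact $(w,v)$ gives $(w,v,0)$. Then $u_k\in K$, and
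$$\sum u_k\otimes v_k=I,\qquad\sum v_k=0,\qquad\sum c_k=1.\tag{9}$$
Fix $y\in\operatorname{dom}\varphi$. By the definitions of the two kinds of contact,
$$\langle v_k,y-u_k\rangle\le c_k\varphi(y)-c_k\psi(u_k).\tag{10}$$

Define the following quantities, none of which depends on $y$:
$$m=\sum c_ku_k,\qquad\beta_k=\langle v_k,u_k\rangle-c_k\psi(u_k),\qquad z=\sum\beta_k(u_k-m).$$
Taking the trace in (9) and using the convexity of $\psi$ gives $\sum\beta_k\le d-\psi(m)$.

By (10), the numbers $\omega_k=c_k\varphi(y)+\beta_k-\langle v_k,y\rangle$ are nonnegative. By (9),
$$\sum\omega_k(u_k-m)=z-y,\qquad\sum\omega_k\le\varphi(y)+d-\psi(m).$$
Hence $\|z-y\|_{K-m}\le\varphi(y)+d-\psi(m)$, which is the claim.

### Part (b): the bound

Keep the triples $(u_k,v_k,c_k)$, and let $y\in\operatorname{dom}\varphi$. Now $|u_k|\le1$ and $\psi\ge0$, so (10) gives
$$\langle v_k,y-u_k\rangle\le c_k\varphi(y).\tag{11}$$
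Summing over $k$ gives $\varphi(y)\ge-d$.

Next, if $|x|=|u_k|$, then $\langle v_k,x-u_k\rangle\le0$. For a contact, this follows from $\varphi(x)\le\psi(x)=\varphi(u_k)$. For a boundary contact, it follows from $x\in K$. Thus $\langle v_k,u_k\rangle=|v_k||u_k|$, and consequently
$$\langle v_k,u_k\rangle\ge0,\qquad\langle v_k,u_k\rangle\,u_k=|u_k|^2v_k.\tag{12}$$

Let $y=R\theta$ with $|\theta|=1$ and $R>d$. It suffices to find weights $\omega_k\in[0,2]$ such that
$$S:=\sum\omega_k\langle v_k,y-u_k\rangle\ge R-d.$$
Indeed, (11) then gives $\varphi(y)\sum\omega_kc_k\ge R-d>0$. Since $0\le\sum\omega_kc_k\le2$, we get $\varphi(y)\ge(R-d)/2$.

For $d\ge2$ take
$$\omega_k=1+\langle u_k,\theta\rangle-\frac{1-|u_k|^2}{R}.$$
Clearly $\omega_k\le2$. Since $R>2$, we also have $\omega_k\ge(1-|u_k|)\big(1-\frac{1+|u_k|}{R}\big)\ge0$. Expanding $S$ with (9) gives
$$S=R-\Big(1-\frac1R\Big)d-\sum\langle u_k,\theta\rangle\langle v_k,u_k\rangle+\sum|u_k|^2\langle v_k,\theta\rangle-\frac1R\sum|u_k|^2\langle v_k,u_k\rangle.$$
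By (12), the first two sums cancel, and the third is at most $\sum\langle v_k,u_k\rangle=d$. So $S\ge R-d$.

For $d=1$ take $\omega_k=2$ if $v_k\theta>0$, and $\omega_k=0$ otherwise. Since $\sum v_k=0$,
$$S\ge(R-1)\sum|v_k|\ge(R-1)\sum u_kv_k=R-1.$$

### Part (b): sharpness

By Theorems 1 and 2(a), it suffices to construct a proper log-concave $f\ge\chi_B$ that has a decomposition (4) with $\sum c_i=1$ and satisfies $f(y)=E_d(y)$.

*Case $|y|\le d$.* Choose unit vectors $u_0,\dots,u_d$ forming a regular simplex, with $y=-|y|u_0$. Put
$$v_k=\frac d{d+1}u_k,\qquad c_k=\frac{1-\langle y,u_k\rangle}{d+1}\ge0.$$
Then (9) holds. Define
$$\varphi(x)=\inf\{r\in\mathbb R:\ \langle v_k,x-u_k\rangle\le c_kr\text{ for all }k\}.$$
This function is convex and lower semicontinuous, has bounded level sets, and is at most $0$ on $B$. Summing the defining inequalities shows that $\varphi\ge-d$. So $f=e^{-\varphi}$ is proper and $f\ge\chi_B$.

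If $c_k>0$, then $(u_k,v_k/c_k)$ is a contact. If $c_k=0$, then $(u_k,v_k)$ is a boundary contact. So (4) holds. Finally, $\langle v_k,y-u_k\rangle=-dc_k$ for all $k$, so $f(y)=e^d$.

*Case $y=R\theta$ with $|\theta|=1$ and $R>d$.* Let $e_1,\dots,e_{d-1}$ be an orthonormal basis of $\theta^\perp$. Put
$$w_j^\pm=R^{-1}\theta\pm\sqrt{1-R^{-2}}\,e_j,\qquad\sigma=\frac{R-d}{2(R-1)}.$$
Let $P$ be the set of points $x$ with $\langle x,\theta\rangle\ge-1$ and $\langle x,w_j^\pm\rangle\le1$ for all $j$ and both signs. Define
$$f(x)=e^{-\sigma(\langle x,\theta\rangle-1)}\chi_P(x).$$
This function is proper and log-concave, and $f\ge\chi_B$. Since $y\in P$, we have $f(y)=e^{-(R-d)/2}$.

Take the contact $(\theta,\sigma\theta)$ with weight $1$. Take the boundary contacts $(w_j^\pm,\alpha w_j^\pm)$ and $(-\theta,-\beta\theta)$, where
$$\alpha=\frac1{2(1-R^{-2})},\qquad\beta=\sigma+\frac{2(d-1)\alpha}R.$$
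The second equation of (4) holds by the choice of $\beta$. The matrix in the first equation is the identity on $\theta^\perp$, and it multiplies $\theta$ by
$$\sigma+\beta+\frac{2(d-1)\alpha}{R^2}=2\sigma+\frac{d-1}{R-1}=1.$$
So (4) holds.

### Part (c)

Normalize so that $\|f\|_\infty=1$. Then $\varphi^*(0)=0$ and $\psi\ge0$.

List the terms of (5) as triples $(w_k,q_k,c_k)$. A contact $(u,p)$ of weight $c$ gives $(cu,p,c)$, and a boundary contact $(q,w)$ gives $(w,q,0)$. Then $q_k\in Q$, and
$$\sum w_k\otimes q_k=I,\qquad\sum c_kq_k=0,\qquad\sum c_k=1.$$

Put $\beta_k=\langle w_k,q_k\rangle-c_k\varphi^*(q_k)$. For a contact, $\beta_k=c\,\psi(u)\ge0$. For a boundary contact, $\beta_k\ge0$ because $0\in\operatorname{dom}\psi^*$. Convexity of $\varphi^*$ gives $\sum\beta_k\le d$. Put $m=\sum w_k$ and $\zeta=\sum\beta_kq_k\in dQ$.

For $y\in\operatorname{dom}\psi^*$, the numbers $\omega_k=c_k\psi^*(y)+\beta_k-\langle w_k,y\rangle$ are nonnegative. For contacts this is the Fenchel–Young inequality, and for boundary contacts it is the definition. Moreover,
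$$\sum\omega_kq_k=\zeta-y,\qquad\sum\omega_k\le\psi^*(y)+d-\langle m,y\rangle.$$
If $x\in-Q^\circ$, then $\langle y-\zeta,x\rangle=\sum\omega_k\langle q_k,-x\rangle\le\sum\omega_k$. Therefore
$$\langle y,m+x\rangle-\psi^*(y)\le d+\langle\zeta,x\rangle.$$
Taking the supremum over $y$ gives $\psi(m+x)\le d+\langle\zeta,x\rangle$. ∎
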